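\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,bbm,hyperref}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}}

\newcommand{\Vol}{\operatorname{Vol}_3^{\mathrm{hyp}}}
\newcommand{\DV}{\operatorname{Vol}^{*}}
\newcommand{\dhyp}{d_{\mathrm{hyp}}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
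\newcommand{\cF}{\mathcal{F}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rt}{\mathsf{t}}

\begin{document}

\title{\bfseries A Sylvester Problem for Random Ideal Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent points on the unit sphere in $\R^3$ with an arbitrary common atomless distribution $\mu$. Their convex hull is an ideal polyhedron in hyperbolic space. We derive exact formulas for its expected volume and for its expected dual volume $\DV$, which is minus the finite part of the hyperbolic mean width. The second formula solves the corresponding extremal problem of Sylvester type: for every $n\ge 4$,
\[
\E\DV\bigl([X_1,\ldots,X_n]\bigr)\ \ge\ \frac{\pi(n-2)}{2}\sum_{j=2}^{n-2}\frac1j ,
\]
with equality if and only if $\mu$ is a M\"obius image of the uniform distribution. Each of these inequalities strengthens the sharp logarithmic Hardy--Littlewood--Sobolev inequality on the sphere, which is their limit as $n\to\infty$. The formula for the volume extends a result of Kabluchko and Schange from the uniform distribution to all distributions of finite logarithmic energy.
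\end{abstract}

\tableofcontents

\section{Introduction and selected results}

\subsection{Ideal polyhedra and their dual volume}

We use the Klein model $\BB^3=\{x\in\R^3:\|x\|<1\}$ of hyperbolic $3$-space, with distance $\dhyp$ and volume $\Vol$. Its isometries act on the sphere $\Sph=\partial\BB^3$ as M\"obius transformations. Let $\sigma$ be the uniform probability distribution on $\Sph$. The images of $\sigma$ under M\"obius transformations are called \emph{visual measures}.

An oriented hyperbolic plane $\{x\in\BB^3:\langle x,e\rangle=p\}$, where $e\in\Sph$ and $-1<p<1$, can be identified with the open \emph{cap}
$
D(e,p):=\{x\in\Sph:\langle x,e\rangle>p\}.
$
Up to a constant factor, the M\"obius invariant measure on the space of caps is
\begin{equation}\label{eq:Lambda}
\Lambda(\dd D):=\frac{8\,\dd p}{(1-p^2)^2}\,\sigma(\dd e).
\end{equation}
The \emph{hyperbolic mean width} $W(K)$ of a compact convex set $K\subset\BB^3$ is $\pi/4$ times the $\Lambda$-measure of the set of oriented planes meeting $K$. If $K$ is a polyhedron whose edges $E$ have lengths $\ell_E$ and exterior dihedral angles $\theta_E$, then Santal\'o's formula states that
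\begin{equation}\label{eq:santalo}
W(K)=\frac12\sum_E\theta_E\,\ell_E-\Vol(K).
\end{equation}
This includes polygons, where $\theta_E=\pi$, and segments, whose mean width is $\pi$ times their length. For these facts, see~\cite[Chapter~17]{santalo}. The quantity $-W(K)$ is known as the \emph{dual volume} of $K$; see~\cite{krasnov_schlenker,mazzoli}.

Volume, surface area and mean width are the three basic functionals of a convex body in hyperbolic $3$-space. Consider them for an \emph{ideal polyhedron}, that is, for the convex hull $P=[x_1,\ldots,x_n]$ of $n\ge4$ distinct points of $\Sph$. We allow $P$ to be a flat polygon. The volume of $P$ is finite, and its surface area always equals $2\pi(n-2)$. Its mean width is infinite, but it has a canonical finite part. We define the \emph{dual volume} of $P$ by
\begin{equation}\label{eq:def_dual}
\DV(P):=\lim_{r\uparrow1}\Bigg(\frac{\pi}{n-1}\sum_{i<j}\dhyp(rx_i,rx_j)-W(rP)\Bigg).
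\end{equation}
The factor $\pi/(n-1)$ is the only one for which the limit is finite. We shall see in Proposition~\ref{prop:dual} that $\DV(P)$ is non-negative and invariant under hyperbolic isometries, and that
\begin{equation}\label{eq:dual_explicit}
\DV(P)=\Vol(P)-M(P),\qquad
M(P):=\sum_{i<j}\Big(\theta_{ij}-\frac{2\pi}{n-1}\Big)\log\|x_i-x_j\|.
\end{equation}
Here, $\theta_{ij}$ is the exterior dihedral angle at $[x_i,x_j]$, and $\theta_{ij}=0$ if this segment is not an edge. The term $M(P)$ is the finite part of the total mean curvature $\frac12\sum_E\theta_E\ell_E$.

\subsection{Selected results}

Throughout, $\mu$ is a probability measure on $\Sph$ without atoms, $X_1,X_2,\ldots$ are independent points with distribution $\mu$, and $\sP_n:=[X_1,\ldots,X_n]$. For $\mu=\sigma$, Kabluchko and Schange~\cite{kabluchko_schange} proved that
\begin{equation}\label{eq:KS}
\E\Vol(\sP_n)=\pi\Bigg(\frac n2-\sum_{j=1}^{n-1}\frac1j\Bigg).
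\end{equation}
Marshall and Martin~\cite{marshall_martin} gave another proof for $n=4$. Abrosimov and Ogarko~\cite{abrosimov_ogarko} considered a fixed positive $C^4$ density and showed that the deviation from~\eqref{eq:KS} converges, as $n\to\infty$, to $-\pi$ times the deficit in Onofri's inequality. Hence such a density, if it is not visual, yields a smaller expected volume than $\sigma$ once $n$ exceeds a threshold depending on the density.

We study fixed $n$ and arbitrary $\mu$. Finding the distributions for which an expected functional of a random polytope is extremal is a problem that goes back to Sylvester. The classical results, due to Blaschke~\cite{blaschke} and Groemer~\cite{groemer} for the volume, to Hartzoulaki and Paouris~\cite{hartzoulaki_paouris} for the other intrinsic volumes, and to Hack and Pivovarov~\cite{hack_pivovarov} for the mean width in constant curvature, concern distributions with a prescribed bound on the density and are proved by symmetrization. For ideal polyhedra, M\"obius invariance makes the problem meaningful without any such constraint. Our first result solves it for the mean width.

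\begin{theorem}[Sylvester's problem for the dual volume]\label{theo:intro_sylvester}
For every atomless probability measure $\mu$ on $\Sph$ and every $n\ge4$,
\begin{equation}\label{eq:intro_sylvester}
\E\DV(\sP_n)\ \ge\ \frac{\pi(n-2)}{2}\sum_{j=2}^{n-2}\frac1j .
\end{equation}
For each fixed $n$, equality holds if and only if $\mu$ is a visual measure.
\end{theorem}

The difference between the two sides of~\eqref{eq:intro_sylvester} is an explicit integral of a square; see Theorem~\ref{theo:dual_formula}. The next result describes its dependence on $n$. Define
\[
\delta_n(\mu):=\frac{2\,\E\DV(\sP_n)}{\pi(n-2)}-\sum_{j=2}^{n-2}\frac1j
\]
and, if $\mu$ has a density $f$ with respect to $\sigma$ such that $\int f\log f\,\dd\sigma<\infty$,
\[
\cF(\mu):=\int f\log f\,\dd\sigma+2\iint\log\frac{\|x-x'\|}{2}\,\mu(\dd x)\,\mu(\dd x')+1 .
\]
The sharp logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and Loss~\cite{carlen_loss} and Beckner~\cite{beckner}, which is the dual form of Onofri's inequality, states that $\cF(\mu)\ge0$.

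\begin{theorem}[Finite-sample forms of the logarithmic Hardy--Littlewood--Sobolev inequality]\label{theo:intro_hls}
If $\mu$ has a density $f$ with $\int f\log f\,\dd\sigma<\infty$, then
\[
0\le\delta_4(\mu)\le\delta_5(\mu)\le\delta_6(\mu)\le\cdots\le\cF(\mu).
\]
If $f$ is continuous and positive, then $\delta_n(\mu)\to\cF(\mu)$ as $n\to\infty$.
\end{theorem}

Thus Theorem~\ref{theo:intro_sylvester}, for any single $n$, implies the inequality $\cF\ge0$ together with its equality cases. Known proofs of that inequality use, for example, rearrangements~\cite{beckner,carlen_loss}, fast diffusion~\cite{carlen_carrillo_loss} or reflection positivity~\cite{frank_lieb}. Our argument uses only elementary integral geometry.

Finally, we turn to the volume. For $y,t\in[0,1]$, put
\begin{equation}\label{eq:def_G}
G(y,t):=\min\{t(1-y),\,y(1-t)\}.
\end{equation}
We say that $\mu$ has \emph{finite energy} if $\log\|X_1-X_2\|$ is integrable.

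\begin{theorem}[Sharp bound for the expected volume]\label{theo:intro_volume}
If $\mu$ has finite energy and $n\ge4$, then
\begin{equation}\label{eq:intro_volume}
\E\Vol(\sP_n)\ \le\ 4\pi\binom n4\int_0^1(1-y)^{n-4}\int G\bigl(y,\mu(D)\bigr)^3\,\Lambda(\dd D)\,\dd y .
\end{equation}
For visual measures, equality holds and reduces to~\eqref{eq:KS}.
\end{theorem}

Here, too, we determine the difference between the two sides exactly; see Theorem~\ref{theo:volume_formula}. The right-hand side of~\eqref{eq:intro_volume} depends on $\mu$. We do \emph{not} prove that visual measures maximize the expected volume itself for fixed $n$; see Remark~\ref{rem:open}.

\section{Caps and associated functionals}

In this section, we express the dual volume as an integral over caps and introduce the functionals which appear in our formulas. M\"obius invariant integrals of this type were used for knots by Langevin and O'Hara~\cite{langevin_ohara}. In integrals over caps, we always write $t=\mu(D)$.

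\subsection{The invariant measure}

We shall need three properties of $\Lambda$. First, since $u:=\sigma(D(e,p))=(1-p)/2$, we have
\begin{equation}\label{eq:Lambda_u}
\Lambda(\dd D)=\frac{\dd u}{u^2(1-u)^2}\,\sigma(\dd e).
\end{equation}
Second, $\Lambda$ is preserved when $D=D(e,p)$ is replaced by the opposite cap $D^-:=D(-e,-p)$. Since $\mu(\partial D)=0$ for $\Lambda$-almost every $D$, it follows that
\begin{equation}\label{eq:symmetry}
\int F(t)\,\dd\Lambda=\int F(1-t)\,\dd\Lambda
\qquad\text{for all measurable }F\ge0.
\end{equation}
Third, identify $\Sph$ with $\mathbb C\cup\{\infty\}$ by a \emph{chart}, that is, by a stereographic projection followed by a M\"obius transformation. On the set of discs with centre $c\in\mathbb C$ and radius $R>0$, and likewise on the set of their exteriors,
\begin{equation}\label{eq:Lambda_plane}
\Lambda(\dd D)=\frac2\pi\,\frac{\dd c\,\dd R}{R^3},
\end{equation}
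where $\dd c$ is Lebesgue measure. Indeed, both sides are invariant under similarities, which act transitively on discs, and so they are proportional. The constant follows from~\eqref{eq:Lambda_u}, since a small cap of radius $R$ has $u\sim R^2/4$ and $\Sph$ has area $4\pi$.

Let $a\ne b$ be points of $\Sph$. In a chart with $a=\infty$ and $b=0$, the caps having $a$ and $b$ on their boundary are the open half-planes bounded by lines through $0$. We denote them by $D_{ab}^\varphi$, where $\varphi\in[0,2\pi)$ is the direction of the inner normal. The measure $\dd\varphi$ on this family depends neither on the chart nor on the order of $a$ and $b$. Sending the vertex $x_i$ of an ideal polyhedron to $\infty$ turns the angles $\theta_{ij}$, $j\ne i$, into the exterior angles of the planar convex hull of the other vertices. Hence
\begin{equation}\label{eq:theta}
\theta_{ij}=\int_0^{2\pi}\ind\{D_{x_ix_j}^\varphi\text{ contains no vertex}\}\,\dd\varphi,
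\qquad
\sum_{j:\,j\ne i}\theta_{ij}=2\pi .
\end{equation}

\subsection{The dual volume as an integral over caps}

\begin{proposition}\label{prop:dual}
Let $P=[x_1,\ldots,x_n]$ be an ideal polyhedron, and let $N(D)$ be the number of its vertices in the cap $D$. Then the limit~\eqref{eq:def_dual} exists, it is given by~\eqref{eq:dual_explicit}, and
\begin{equation}\label{eq:dual_caps}
\DV(P)=\frac{\pi}{4(n-1)}\int\bigl(N(D)-1\bigr)_+\bigl(n-1-N(D)\bigr)_+\,\Lambda(\dd D).
\end{equation}
Consequently,
\begin{equation}\label{eq:dual_Phi}
\E\DV(\sP_n)=\frac{\pi n}{4}\int\Phi_n(t)\,\dd\Lambda,
\qquad
\Phi_n(t):=t(1-t)-\frac{1-t^n-(1-t)^n}{n}.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Proof of~\eqref{eq:dual_explicit}.} For distinct $x,x'\in\Sph$, we have
\begin{equation}\label{eq:distance}
\cosh\dhyp(rx,rx')=1+\frac{r^2\|x-x'\|^2}{2(1-r^2)},
\qquad\text{so that}\qquad
\dhyp(rx,rx')=\log\frac{\|x-x'\|^2}{1-r^2}+o(1)
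\end{equation}
as $r\uparrow1$. The polyhedron $rP$ has the same combinatorial type as $P$, and its face planes depend smoothly on $r$ up to $r=1$. Its exterior dihedral angles are therefore $\theta_{ij}+O(1-r)$. Insert these expansions into~\eqref{eq:santalo} and~\eqref{eq:def_dual}. The divergent terms cancel because $\sum_{i<j}\theta_{ij}=\pi n$, and we obtain~\eqref{eq:dual_explicit}.

\medskip\noindent
\textit{Proof of~\eqref{eq:dual_caps} and~\eqref{eq:dual_Phi}.} Write $\pi\dhyp(rx_i,rx_j)=W([rx_i,rx_j])$. The expression under the limit in~\eqref{eq:def_dual} is then $\pi/4$ times the $\Lambda$-integral of
\begin{equation}\label{eq:count}
\frac{k(n-k)}{n-1}-\ind_{\{0<k<n\}}=\frac{(k-1)_+(n-1-k)_+}{n-1},
\qquad k:=\#\{i:r\langle x_i,e\rangle>p\}.
\end{equation}
This function vanishes unless $|p|\le\max_{i<j}\|x_i+x_j\|/2<1$. Dominated convergence gives~\eqref{eq:dual_caps}. If $k$ is binomial with parameters $n$ and $t$, then the expectation of~\eqref{eq:count} is $n\Phi_n(t)$. Hence~\eqref{eq:dual_Phi} follows from Tonelli's theorem.
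\end{proof}

\subsection{The functionals \texorpdfstring{$Q_2$, $Q_3$ and $S$}{Q2, Q3 and S}}

\begin{definition}
For $0<y<1$ and $k\in\{2,3\}$, we define
\[
Q_k(y):=\int G(y,t)^k\,\dd\Lambda=(1-y)^k\int_{\{t\le y\}}t^k\,\dd\Lambda+y^k\int_{\{t>y\}}(1-t)^k\,\dd\Lambda\ \in[0,\infty].
\]
\end{definition}

These quantities do not change if $\mu$ is replaced by a M\"obius image. For visual measures,~\eqref{eq:Lambda_u} therefore gives
\begin{equation}\label{eq:Q_visual}
Q_2(y)=2y(1-y),\qquad Q_3(y)=y(1-y)+y^3\log y+(1-y)^3\log(1-y).
\end{equation}
The following lemma connects $Q_2$ and $Q_3$ with~\eqref{eq:dual_Phi}.

\begin{lemma}[Two representations of $\Phi_n$]\label{lem:Phi}
Let $n\ge4$ and put $b_n(y):=\sum_{k=2}^{n-2}\binom nk y^k(1-y)^{n-k}$. Then
\begin{align}
\Phi_n(t)&=\frac{n-2}{2n}\int_0^1G(y,t)^2\,\frac{b_n(y)}{y^2(1-y)^2}\,\dd y,\label{eq:Phi_1}\\
\Phi_n(t)&=\frac{24}{n}\binom n4\int_0^1\Big(\frac13G(y,t)^3+\frac12|y-t|\,G(y,t)^2\Big)\bigl(y^{n-4}+(1-y)^{n-4}\bigr)\,\dd y.\label{eq:Phi_2}
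\end{align}
\end{lemma}

\begin{proof}
We have
\[
\frac{b_n(y)}{(1-y)^2}=\frac{\dd}{\dd y}\,\frac{1-y^n}{1-y}-n(1-y)^{n-3}+(n-1)(1-y)^{n-2}.
\]
With $s:=1-t$, the part of the integral in~\eqref{eq:Phi_1} over $y<t$ is therefore
\[
s^2\int_0^t\frac{b_n(y)}{(1-y)^2}\,\dd y=s\,(1-t^n-s^n)-\frac{n}{n-2}\,(s^2-s^n).
\]
The part over $y>t$ is obtained by exchanging $s$ and $t$. The two parts add up to $\frac{2n}{n-2}\Phi_n(t)$.

For~\eqref{eq:Phi_2}, expanding both sides separately for $t\le y$ and $t\ge y$ shows that
\[
\frac13G(y,t)^3+\frac12|y-t|\,G(y,t)^2=\frac16\,t^2(1-y)^2(3y-t-2ty)+\frac16\,(t-y)_+^3 .
\]
As a function of $t$, this kernel has double zeros at $0$ and $1$, and its fourth derivative is the Dirac measure at $y$. Hence the two sides of~\eqref{eq:Phi_2} have the same fourth derivative. Since both have double zeros at $0$ and $1$, they coincide.
\end{proof}

The last functional is needed only for the volume. Let $g_D$ be the Green function of the cap $D$. In a chart $\zeta$ mapping $D$ onto the unit disc, it is given by
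\[
g_D(x,x')=\log\frac{|1-\zeta(x)\overline{\zeta(x')}|}{|\zeta(x)-\zeta(x')|},\qquad x,x'\in D,
\]
and we put $g_D(x,x')=0$ unless both points are in $D$. Define $\zeta^*(x):=\zeta(x)$ if $|\zeta(x)|\le1$, and $\zeta^*(x):=1/\overline{\zeta(x)}$ otherwise.

\begin{definition}\label{def:S}
Let $\mu$ have finite energy. For a cap $D$, consider the signed measure $\eta_D:=(\ind_D-t)\,\mu$, which has total mass zero. We define
\begin{gather*}
\cI(D):=-\iint\log\|x-x'\|\,\eta_D(\dd x)\,\eta_D(\dd x'),
\qquad
\cE(D):=\iint g_D(x,x')\,\mu(\dd x)\,\mu(\dd x'),\\
S(D):=\sum_{k=1}^\infty\frac1k\,\bigg|\int\zeta^*(x)^k\,\eta_D(\dd x)\bigg|^2 .
\end{gather*}
\end{definition}

In the language of potential theory, $S(D)$ is the logarithmic energy of the balayage of $\eta_D$ onto $\partial D$. The next lemma is the usual orthogonal decomposition of the energy. It also shows that $S(D)$ does not depend on the chart.

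\begin{lemma}\label{lem:pythagoras}
If $\mu$ has finite energy, then for every cap $D$,
\begin{equation}\label{eq:pythagoras}
\cI(D)=S(D)+(1-t)^2\,\cE(D)+t^2\,\cE(D^-).
\end{equation}
If $\mu$ is visual, then $S(D)=0$ for every $D$.
\end{lemma}

\begin{proof}
Write $\zeta=\zeta(x)$ and $\zeta'=\zeta(x')$. There is a continuous function $\lambda$ on $\Sph$ such that
\[
\|x-x'\|=\frac{\eee^{-\lambda(x)-\lambda(x')}\,|\zeta-\zeta'|}{\max\{1,|\zeta|\}\max\{1,|\zeta'|\}} .
\]
Distinguishing the sides of $\partial D$ on which $x$ and $x'$ lie, we obtain
\[
-\log\|x-x'\|=-\log|1-\xi|+g_D(x,x')+g_{D^-}(x,x')+\lambda(x)+\lambda(x'),
\qquad \xi:=\zeta^*(x)\overline{\zeta^*(x')}.
\]
Every term on the right is bounded below, and hence $\mu\otimes\mu$-integrable. Integrate against $\eta_D\otimes\eta_D$. The terms containing $\lambda$ disappear, and the Green functions give the last two terms of~\eqref{eq:pythagoras}. The first term gives $S(D)$. To see this, expand $-\log|1-r\xi|=\sum_{k\ge1}r^k\operatorname{Re}(\xi^k)/k$ and let $r\uparrow1$, using the bounds $|1-\xi|/2\le|1-r\xi|\le2$.

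For the last claim, we may assume that $\mu=\sigma$. Take for $\zeta$ a multiple of the stereographic projection along the axis of $D$. Then $\eta_D$ is rotation invariant in this chart, and all moments in the definition of $S(D)$ vanish.
\end{proof}

\section{Main results}

\subsection{A sum-of-squares identity}

Let $\nu$ be the rotation invariant probability measure on the set of orthonormal pairs $(z,w)$ in $\R^3$. For such a pair, put
\[
s(x):=\frac{\langle x,w\rangle}{1-\langle x,z\rangle}\quad(x\in\Sph\setminus\{z\}),
\qquad
D_\tau:=\{x:s(x)>\tau\}\quad(\tau\in\R).
\]
Thus $s(x)$ is the $w$-coordinate of the stereographic projection of $x$ from $z$, and the sets $D_\tau$ form a pencil of caps whose boundaries touch at $z$. We suppress the dependence on $(z,w)$ in the notation.

\begin{lemma}[Two averages over pencils]\label{lem:pencils}
For every $x\in\Sph$ and every measurable function $F\ge0$ on the space of caps,
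\begin{equation}\label{eq:pencil_1}
\iint_\R F(D_\tau)\,|s(x)-\tau|\,\dd\tau\,\dd\nu=\frac18\int F\,\dd\Lambda .
\end{equation}
Moreover, $\int|s(x)|\,\dd\nu=1$, and for all $x\ne x'$,
\begin{equation}\label{eq:pencil_2}
\int\bigl(s(x)\bigr)_+\bigl(-s(x')\bigr)_+\,\dd\nu=\frac14 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau$. Then $D_\tau=D(e,p)$, where $e=(w+\tau z)/\sqrt{1+\tau^2}$ and $p=\tau/\sqrt{1+\tau^2}$. Under $\nu$, the vector $e$ is uniform on $\Sph$, and given $e$, the point $z$ is uniform on the circle $\partial D_\tau$. With $q:=\langle x,e\rangle$, we thus have
\begin{equation}\label{eq:poisson_kernel}
|s(x)-\tau|=\sqrt{1+\tau^2}\;\frac{|q-p|}{1-pq-\sqrt{(1-p^2)(1-q^2)}\,\cos\psi},
\end{equation}
where the angle $\psi$ is uniform. Since $(1-pq)^2-(1-p^2)(1-q^2)=(q-p)^2$, the fraction is a Poisson kernel. Its mean over $\psi$ equals $1$ whenever $q\ne p$. Together with $\sqrt{1+\tau^2}\,\dd\tau=(1-p^2)^{-2}\dd p$, this proves~\eqref{eq:pencil_1}. For $\tau=0$, it gives $\int|s(x)|\,\dd\nu=1$.

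To prove~\eqref{eq:pencil_2}, take $\tau=0$, so that $e=w$, and put $q':=\langle x',w\rangle$. Only the event $\{q>0>q'\}$ contributes. On this event, $s(x)$ and $-s(x')$ are Poisson kernels with radii $\rho=\sqrt{(1-q)/(1+q)}$ and $\rho'=\sqrt{(1+q')/(1-q')}$. Let $\psi_0$ be the angle between $x$ and $x'$ around the axis $w$. By the convolution property of Poisson kernels, the mean of their product over $z$ is
\[
\frac{1-\rho^2\rho'^2}{1-2\rho\rho'\cos\psi_0+\rho^2\rho'^2}=\frac{q-q'}{1-\langle x,x'\rangle}.
\]
The symmetry $w\mapsto-w$ and the identity $\int w\,\ind_{\{\langle x,w\rangle>0\}}\,\sigma(\dd w)=x/4$ yield
\[
\int(q-q')\,\ind_{\{q>0>q'\}}\,\sigma(\dd w)
=\frac12\int(q-q')\bigl(\ind_{\{q>0\}}-\ind_{\{q'>0\}}\bigr)\,\sigma(\dd w)
=\frac{\|x-x'\|^2}{8}=\frac{1-\langle x,x'\rangle}{4}.
\]
This proves~\eqref{eq:pencil_2}.
\end{proof}

For each pair $(z,w)$, we describe the law of the real random variable $s(X_1)$ by the functions
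\[
T(\tau):=\mu(D_\tau),\qquad A(\tau):=\E\bigl(s(X_1)-\tau\bigr)_+,\qquad B(\tau):=\E\bigl(\tau-s(X_1)\bigr)_+,
\]
and by the upper quantiles $\tau_y:=\inf\{\tau:T(\tau)\le y\}$, $0<y<1$. Note that $T(\tau)\le y$ if and only if $\tau\ge\tau_y$. The next theorem is the central identity of the paper.

\begin{theorem}[Sum-of-squares identity]\label{theo:sos}
For every atomless $\mu$ and every $0<y<1$,
\begin{equation}\label{eq:sos}
Q_2(y)=2y(1-y)+4\int\bigl((1-y)A(\tau_y)-yB(\tau_y)\bigr)^2\,\dd\nu .
\end{equation}
The last integral vanishes for almost every $y$ if and only if $\mu$ is visual.
\end{theorem}

\begin{proof}
\textit{Step 1. From pencils to caps.}
By Lemma~\ref{lem:pencils}, $s(X_1)$ is integrable for $\nu$-almost every $(z,w)$. For such pairs, $A$ and $B$ are Lipschitz functions with
\[
A'=-T,\qquad B'=1-T\quad\text{a.e.},\qquad A(+\infty)=B(-\infty)=0.
\]
Apply~\eqref{eq:pencil_1} to the functions $F(D)\ind_{\{x\in D\}}$ and $F(D)\ind_{\{x\notin D\}}$, and integrate over $x$ with respect to $\mu$. This gives
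\begin{equation}\label{eq:AB_caps}
\iint F(D_\tau)A(\tau)\,\dd\tau\,\dd\nu=\frac18\int tF\,\dd\Lambda,
\qquad
\iint F(D_\tau)B(\tau)\,\dd\tau\,\dd\nu=\frac18\int(1-t)F\,\dd\Lambda
\end{equation}
for all $F\ge0$, and hence also for all $\Lambda$-integrable $F$.

\medskip\noindent
\textit{Step 2. The squares.}
We have $A(\tau_y)^2=2\int_{\{T\le y\}}TA\,\dd\tau$ and $B(\tau_y)^2=2\int_{\{T>y\}}(1-T)B\,\dd\tau$. By~\eqref{eq:AB_caps},
\[
\int A(\tau_y)^2\,\dd\nu=\frac14\int_{\{t\le y\}}t^2\,\dd\Lambda,
\qquad
\int B(\tau_y)^2\,\dd\nu=\frac14\int_{\{t>y\}}(1-t)^2\,\dd\Lambda .
\]
Therefore,
\begin{equation}\label{eq:squares}
Q_2(y)=4\int\bigl((1-y)^2A(\tau_y)^2+y^2B(\tau_y)^2\bigr)\,\dd\nu .
\end{equation}

\medskip\noindent
\textit{Step 3. The mixed term depends neither on $\mu$ nor on $y$.}
Since $X_1\ne X_2$ almost surely,~\eqref{eq:pencil_2} gives $\int A(0)B(0)\,\dd\nu=\frac14$. For $D=D(e,p)$, put $\chi(D):=\ind_{\{p\ge0\}}-\ind_{\{\mu(D)\le y\}}$. Then $\chi(D_\tau)=\ind_{\{\tau\ge0\}}-\ind_{\{\tau\ge\tau_y\}}$, and hence
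\[
A(\tau_y)B(\tau_y)-A(0)B(0)=\int_\R\chi(D_\tau)\bigl((1-T)A-TB\bigr)\,\dd\tau .
\]
Because $\mu$ has no atoms, $\mu(D(e,p))$ tends to $0$ as $p\uparrow1$ and to $1$ as $p\downarrow-1$, uniformly in $e$. Thus $\chi$ vanishes for $|p|$ close to $1$ and is $\Lambda$-integrable. By~\eqref{eq:AB_caps}, the $\nu$-integral of the right-hand side equals
$
\frac18\int\chi\cdot\bigl((1-t)t-t(1-t)\bigr)\,\dd\Lambda=0 .
$
We conclude that
\[
\int A(\tau_y)B(\tau_y)\,\dd\nu=\frac14 .
\]
Completing the square in~\eqref{eq:squares} now proves~\eqref{eq:sos}.

\medskip\noindent
\textit{Step 4. The case of equality.}
If $\mu$ is visual, then the integral in~\eqref{eq:sos} vanishes by~\eqref{eq:Q_visual}. Conversely, suppose that it vanishes for almost every $y$. Then, for $\nu$-almost every $(z,w)$,
\begin{equation}\label{eq:expectile}
(1-y)A(\tau_y)=yB(\tau_y)\qquad\text{for almost every }y.
\end{equation}
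This condition says that the quantiles of $s(X_1)$ are also its expectiles. Such laws were determined by Koenker~\cite{koenker}; we include the short argument. Under Lebesgue measure on $(0,1)$, the function $y\mapsto\tau_y$ has the same law as $s(X_1)$. Let $m:=\E s(X_1)$ and $h(y):=\int_0^y(\tau_v-m)\,\dd v$, so that $h\ge0$. For almost every $y$, we have $A(\tau_y)=h-yh'$ and $B(\tau_y)=h+(1-y)h'$. Thus~\eqref{eq:expectile} becomes $(1-2y)h=2y(1-y)h'$. It follows that $h(y)=a\sqrt{y(1-y)}$ for some $a=a(z,w)\ge0$, that is,
\[
\tau_y=m+a\,\frac{1-2y}{2\sqrt{y(1-y)}} .
\]
The fraction is the upper quantile function of $s(U)$, where $U$ has distribution $\sigma$. Hence $s(X_1)$ has the same law as $m+a\,s(U)$. Since $\sigma(D_\tau)\sim1/(4\tau^2)$, we obtain
\[
\lim_{\tau\to+\infty}\frac{\mu(D_\tau)}{\sigma(D_\tau)}=a(z,w)^2 .
\]

Let $f$ be the density of the absolutely continuous part of $\mu$. For $\sigma$-almost every $z$, the preceding conclusions hold for almost every $w$, the point $z$ is a Lebesgue point of $f$, and the singular part of $\mu$ has derivative zero at $z$. Fix such a $z$. The cap $D_\tau$ is contained in the cap with centre $z$ and twice its radius. Hence the above limit equals $f(z)$, and $a$ does not depend on $w$.

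Let $Y$ and $Y_0$ be the stereographic projections of $X_1$ and $U$ from $z$ onto the plane $z^\perp$. We have shown that $Y$ is integrable and that $\langle Y,w\rangle$ has the same law as $\langle\E Y+aY_0,w\rangle$ for almost every unit vector $w\in z^\perp$. By continuity of characteristic functions, $Y$ has the same law as $\E Y+aY_0$. Since $\mu$ has no atoms, $a>0$. Therefore $\mu$ is a M\"obius image of $\sigma$.
\end{proof}

\subsection{Expected dual volume}

\begin{theorem}[Expected dual volume for an arbitrary distribution]\label{theo:dual_formula}
For every atomless $\mu$ and every $n\ge4$, the following identity holds in $[0,\infty]$:
\[
\E\DV(\sP_n)=\frac{\pi(n-2)}{2}\Bigg(\sum_{j=2}^{n-2}\frac1j+\int_0^1b_n(y)\int\Big(\frac{A(\tau_y)}{y}-\frac{B(\tau_y)}{1-y}\Big)^2\,\dd\nu\,\dd y\Bigg).
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:dual_Phi}, \eqref{eq:Phi_1} and Tonelli's theorem,
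\begin{equation}\label{eq:dual_Q2}
\E\DV(\sP_n)=\frac{\pi(n-2)}{8}\int_0^1\frac{b_n(y)}{y^2(1-y)^2}\,Q_2(y)\,\dd y .
\end{equation}
It remains to insert~\eqref{eq:sos} and to note that
\[
\int_0^1\frac{b_n(y)}{y(1-y)}\,\dd y=\sum_{k=2}^{n-2}\binom nk\frac{(k-1)!\,(n-k-1)!}{(n-1)!}=\sum_{k=2}^{n-2}\frac{n}{k(n-k)}=2\sum_{j=2}^{n-2}\frac1j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:intro_sylvester}]
The inequality follows from Theorem~\ref{theo:dual_formula}. Since $b_n>0$ on $(0,1)$, the equality cases are those of Theorem~\ref{theo:sos}.
\end{proof}

\subsection{The limit \texorpdfstring{$n\to\infty$}{n to infinity}}

\begin{proof}[Proof of Theorem~\ref{theo:intro_hls}]
\textit{Step 1. Monotonicity.}
The number $b_n(y)$ is the probability of at least two successes and at least two failures in $n$ Bernoulli trials, and so it increases with $n$. By Theorem~\ref{theo:dual_formula}, the sequence $\delta_n(\mu)$ is non-negative and non-decreasing.

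\medskip\noindent
\textit{Step 2. Splitting the deficit.}
Let $f$ be continuous and positive, and write $u=\sigma(D)$. There are constants $c,C>0$ such that $|t-u|\le Cu(1-u)$ and $\min\{t,u\}\ge cu$ for all caps. For fixed $u$, the average of $t$ over $e\in\Sph$ equals $u$. Hence the integrable function $\Phi_n'(u)(t-u)$ has $\Lambda$-integral zero. Using $\delta_n(\sigma)=0$, \eqref{eq:dual_Phi} and the symmetry $D\mapsto D^-$, we obtain
\begin{equation}\label{eq:split}
\frac{n-2}{n}\,\delta_n(\mu)=\frac12\int\bigl(\Phi_n(t)-\Phi_n(u)-\Phi_n'(u)(t-u)\bigr)\,\dd\Lambda
=\frac1n\int R_n\,\dd\Lambda-\frac12\int(t-u)^2\,\dd\Lambda,
\end{equation}
where $R_n:=(1-t)^n-(1-u)^n+n(1-u)^{n-1}(t-u)$.

\medskip\noindent
\textit{Step 3. The first term converges to the entropy.}
Taylor's formula gives $0\le R_n\le C^2n^2u^2(1-u)^2\eee^{-cnu/2}$. Substitute $u=v/n$ in~\eqref{eq:Lambda_u}. For fixed $v$ and $e$, we have $nt\to vf(e)$. By dominated convergence,
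\[
\frac1n\int R_n\,\dd\Lambda\ \to\ \iint_0^\infty\frac{\eee^{-vf}-\eee^{-v}+(f-1)v\,\eee^{-v}}{v^2}\,\dd v\,\dd\sigma
=\int(f\log f-f+1)\,\dd\sigma=\int f\log f\,\dd\sigma .
\]
To evaluate the inner integral, we used that, as a function of $f$, it has a double zero at $1$ and second derivative $1/f$.

\medskip\noindent
\textit{Step 4. The second term is the logarithmic energy.}
This is a hyperbolic version of Stolarsky's invariance principle~\cite{stolarsky}. Let $\eta:=\mu-\sigma$. This measure has total mass zero, and the oriented planes separating $rx$ from $rx'$ have $\Lambda$-measure $4\dhyp(rx,rx')$. Hence
\[
\int\eta\bigl(\{x:r\langle x,e\rangle>p\}\bigr)^2\,\dd\Lambda=-2\iint\bigl(\dhyp(rx,rx')+\log(1-r^2)\bigr)\,\eta(\dd x)\,\eta(\dd x').
\]
Let $r\uparrow1$. On the left, substitute $p=rp'$ and use monotone convergence. On the right, use~\eqref{eq:distance} and dominated convergence; the integrand lies between $\log(r^2\|x-x'\|^2/2)$ and $\log4$. Since $\int\log(\|x-x'\|/2)\,\sigma(\dd x')=-\frac12$ for all $x$, we arrive at
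\[
-\frac12\int(t-u)^2\,\dd\Lambda=2\iint\log\|x-x'\|\,\eta(\dd x)\,\eta(\dd x')=2\iint\log\frac{\|x-x'\|}{2}\,\mu(\dd x)\,\mu(\dd x')+1 .
\]
Together with~\eqref{eq:split} and Step~3, this shows that $\delta_n(\mu)\uparrow\cF(\mu)$.

\medskip\noindent
\textit{Step 5. General densities.}
Suppose only that $\int f\log f\,\dd\sigma<\infty$. Let $\mu_k$ be the convolution of $\mu$ with the spherical heat kernel at time $1/k$. Its density is continuous and positive, and converges to $f$ in $L^1(\sigma)$. Convolution does not increase the entropy, by Jensen's inequality. Since $\log\|x-x'\|$ is upper semicontinuous and bounded above, it follows that $\limsup_k\cF(\mu_k)\le\cF(\mu)$. Fatou's lemma, applied in~\eqref{eq:dual_Phi}, gives
\[
\delta_n(\mu)\le\liminf_{k\to\infty}\delta_n(\mu_k)\le\limsup_{k\to\infty}\cF(\mu_k)\le\cF(\mu).\qedhere
\]
\end{proof}

\subsection{Expected hyperbolic volume}

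Let $\rD:=D_{X_1X_2}^\varphi$ be a random cap, where $\varphi$ is uniform on $[0,2\pi)$ and independent of $X_1,X_2$, and put $\rt:=\mu(\rD)$. Recall the non-negative functional $S$ from Definition~\ref{def:S}.

\begin{theorem}[Expected volume for a distribution of finite energy]\label{theo:volume_formula}
If $\mu$ has finite energy and $n\ge4$, then
\begin{equation}\label{eq:volume_formula}
\E\Vol(\sP_n)=4\pi\binom n4\Bigg(\int_0^1(1-y)^{n-4}\,Q_3(y)\,\dd y-3\,\E\bigl[(1-\rt)^{n-4}S(\rD)\bigr]\Bigg),
\end{equation}
and both terms on the right-hand side are finite.
\end{theorem}

The proof rests on a deterministic lemma. Given distinct points $x_1,\ldots,x_k\in\Sph$, where $k\ge2$, call a cap \emph{empty} if it contains none of them. Define a measure $\kappa$ on the space of caps by
\[
\int F\,\dd\kappa:=\sum_{i<j}\int_0^{2\pi}F(D_{x_ix_j}^\varphi)\,\ind\{D_{x_ix_j}^\varphi\text{ is empty}\}\,\dd\varphi .
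\]
As in~\eqref{eq:theta}, its total mass is $\pi k$.

\begin{lemma}\label{lem:kappa}
If the points $a,b,x_1,\ldots,x_k\in\Sph$ are distinct, then
\begin{align}
\kappa\{D:a\in D\}&=\pi,\label{eq:kappa_1}\\
\kappa\{D:a,b\in D\}&=\int_0^{2\pi}\ind\{D_{ab}^\varphi\text{ is empty}\}\,\dd\varphi,\label{eq:kappa_2}\\
\int g_D(a,b)\,\kappa(\dd D)&=\frac\pi2\,\Lambda\{D:D\text{ is empty and }a,b\in D\}.\label{eq:kappa_3}
\end{align}
\end{lemma}

\begin{proof}
Work in a chart with $a=\infty$ and $b=0$. For $c\in\mathbb C$, put
\[
R(c):=\max_{1\le i\le k}|c-x_i|,\qquad U(c):=\log R(c),\qquad V(c):=\log|c| .
\]
The empty caps containing $a$ are the exteriors of the closed discs with centre $c$ and radius $R\ge R(c)$. Such a cap has $x_i$ and $x_j$ on its boundary if and only if $R=R(c)=|c-x_i|=|c-x_j|$. Thus $c$ ranges over the edges of the farthest-point Voronoi diagram of $x_1,\ldots,x_k$. Along the bisector of $x_i$ and $x_j$, we have
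\[
\dd\varphi=\frac{|x_i-x_j|}{2R^2}\,|\dd c| .
\]
On the other hand, $U$ is Lipschitz and harmonic away from these edges. Across the edge belonging to $x_i$ and $x_j$, its normal derivative increases by $|x_i-x_j|/R^2$. Hence, in terms of the centre $c$, the restriction of $\kappa$ to the caps containing $a$ is the distributional Laplacian $\frac12\Delta U$. We shall use that $U-V=O(|c|^{-1})$ and $\nabla(U-V)=O(|c|^{-2})$ as $c\to\infty$.

\medskip\noindent
\textit{Proof of~\eqref{eq:kappa_1}.} The flux of $\nabla U$ through a large circle tends to $2\pi$.

\medskip\noindent
\textit{Proof of~\eqref{eq:kappa_2}.} The exterior of the disc with centre $c$ and radius $R(c)$ contains $0$ if and only if $c$ belongs to
\[
\Omega:=\{V>U\}=\bigcap_{i=1}^k\{c:2\langle c,x_i\rangle>|x_i|^2\}.
\]
Let $\theta$ be the right-hand side of~\eqref{eq:kappa_2}. It equals the opening angle of the cone $\bigcap_i\{c:\langle c,x_i\rangle>0\}$. If this cone is empty, then so is $\Omega$, and both sides of~\eqref{eq:kappa_2} vanish. Otherwise, $\Omega$ is an unbounded convex polygon, and both $\nabla U$ and $\nabla V$ have outward flux $\theta$ at infinity in $\Omega$. Since $V$ is harmonic in $\Omega$, the outward flux of $\nabla V$ through $\partial\Omega$ is $-\theta$. Each side of $\Omega$ lies on the bisector of $0$ and some $x_i$, and there $U=\log|c-x_i|$. By reflection, the normal derivatives of $U$ and $V$ are opposite on this side. Hence the outward flux of $\nabla U$ through $\partial\Omega$ is $\theta$, and $\Delta U(\Omega)=2\theta$.

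\medskip\noindent
\textit{Proof of~\eqref{eq:kappa_3}.} For the same exterior, $g_D(\infty,0)=Z(c)$, where $Z:=(V-U)_+$. The function $Z$ vanishes near $0$ and at infinity. Integration along rays from $0$ therefore gives $\int\langle\nabla Z,\nabla V\rangle\,\dd c=0$. Integrating by parts, we obtain
\[
\int Z\,\Delta U=-\int\langle\nabla Z,\nabla U+\nabla V\rangle\,\dd c
=\int_\Omega\bigl(|\nabla U|^2-|\nabla V|^2\bigr)\,\dd c
=\int_\Omega\Big(\frac1{R(c)^2}-\frac1{|c|^2}\Big)\,\dd c .
\]
The last expression equals $2\int_\Omega\int_{R(c)}^{|c|}R^{-3}\,\dd R\,\dd c$. By~\eqref{eq:Lambda_plane}, this is $\pi$ times the $\Lambda$-measure appearing in~\eqref{eq:kappa_3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:volume_formula}]
Put $\omega(y):=(1-y)^{n-4}$. The volume of $\sP_n$ is bounded by a constant depending only on $n$; see~\cite[proof of Theorem~3.1]{kabluchko_schange}. Since $\mu$ has finite energy, $M(\sP_n)$ is integrable. Thus all three terms in~\eqref{eq:dual_explicit} have finite expectations.

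\medskip\noindent
\textit{Step 1. The random cap.}
Construct $\kappa$ from $k$ independent points with distribution $\mu$. For $F\ge0$,
\begin{equation}\label{eq:mean_kappa}
\E\int F\,\dd\kappa=\pi k(k-1)\,\E\bigl[(1-\rt)^{k-2}F(\rD)\bigr].
\end{equation}
Since $\kappa$ has total mass $\pi k$, we get $\E(1-\rt)^{k-2}=1/(k-1)$. Likewise,~\eqref{eq:kappa_1} gives $\E[(1-\rt)^{k-2}\ind_{\rD}(a)]=1/(k(k-1))$ for every $a\in\Sph$. As $k\ge2$ is arbitrary, every polynomial $q$ satisfies
\begin{equation}\label{eq:uniform}
\E\,q(\rt)=\int_0^1q(y)\,\dd y,\qquad\E\bigl[q(\rt)\ind_{\rD}(a)\bigr]=\int_0^1y\,q(y)\,\dd y .
\end{equation}
Note also that $\rD^-$ has the same law as $\rD$. Moreover, $\mu(\rD^-)=1-\rt$ almost surely, because only countably many circles through two given points have positive mass.

\medskip\noindent
\textit{Step 2. The total mean curvature.}
Use~\eqref{eq:theta}, \eqref{eq:kappa_2} and~\eqref{eq:mean_kappa} with $k=n-2$. For $a\ne b$, this gives
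\[
\E[\theta_{12}\mid X_1=a,\,X_2=b]=\pi(n-2)(n-3)\,\E\bigl[\omega(\rt)\ind_{\rD}(a)\ind_{\rD}(b)\bigr].
\]
Since $(n-2)(n-3)\int_0^1y^2\omega(y)\,\dd y=2/(n-1)$, it follows from~\eqref{eq:uniform} that
\[
\E[\theta_{12}\mid X_1=a,\,X_2=b]-\frac{2\pi}{n-1}=\pi(n-2)(n-3)\,\E\bigl[\omega(\rt)\bigl(\ind_{\rD}(a)-\rt\bigr)\bigl(\ind_{\rD}(b)-\rt\bigr)\bigr].
\]
Multiply by $\binom n2\log\|a-b\|$ and integrate with respect to $\mu\otimes\mu$. By Fubini's theorem,
\begin{equation}\label{eq:mean_M}
\E M(\sP_n)=-12\pi\binom n4\,\E\bigl[\omega(\rt)\,\cI(\rD)\bigr].
\end{equation}

\medskip\noindent
\textit{Step 3. The Green energies.}
Take expectations in~\eqref{eq:kappa_3}, use~\eqref{eq:mean_kappa}, and integrate over $a$ and $b$. We obtain
\[
\E\bigl[(1-\rt)^{k-2}\cE(\rD)\bigr]=\frac12\int\frac{t^2(1-t)^k}{k(k-1)}\,\dd\Lambda
=\frac12\int t^2\int_t^1(y-t)(1-y)^{k-2}\,\dd y\,\dd\Lambda .
\]
For $k\ge4$, these quantities are finite. Indeed, $(1-t)^2\cE(D)\le\cI(D)\le\E\bigl|\log\|X_1-X_2\|\bigr|$ by Lemma~\ref{lem:pythagoras}. By linearity, every polynomial $q$ satisfies
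\[
\E\bigl[q(\rt)(1-\rt)^2\cE(\rD)\bigr]=\frac12\iint_0^1q(y)\,(y-t)_+\,G(y,t)^2\,\dd y\,\dd\Lambda .
\]
Apply this first with $q(y)=\omega(y)$ and then with $q(y)=\omega(1-y)$. In the second identity, replace $\rD$ by $\rD^-$ and $(y,t)$ by $(1-y,1-t)$, which is permitted by Step~1 and~\eqref{eq:symmetry}. Adding the two identities yields
\[
\E\Bigl[\omega(\rt)\bigl((1-\rt)^2\cE(\rD)+\rt^2\cE(\rD^-)\bigr)\Bigr]=J,
\qquad\text{where}\quad
J:=\frac12\iint_0^1\omega(y)\,|y-t|\,G(y,t)^2\,\dd y\,\dd\Lambda<\infty .
\]

\medskip\noindent
\textit{Step 4. Completion of the proof.}
By~\eqref{eq:mean_M}, Lemma~\ref{lem:pythagoras} and Step~3,
\[
\E M(\sP_n)=-12\pi\binom n4\Bigl(\E\bigl[\omega(\rt)S(\rD)\bigr]+J\Bigr).
\]
By~\eqref{eq:dual_Phi}, \eqref{eq:Phi_2} and~\eqref{eq:symmetry},
\[
\E\DV(\sP_n)=12\pi\binom n4\Bigl(\frac13\int_0^1\omega(y)\,Q_3(y)\,\dd y+J\Bigr).
\]
Since $\Vol=\DV+M$, adding these two identities proves~\eqref{eq:volume_formula}.
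\end{proof}

\section{Examples}

\subsection{Visual measures}

\begin{proof}[Proof of Theorem~\ref{theo:intro_volume}]
The inequality follows from Theorem~\ref{theo:volume_formula}, because $S\ge0$. If $\mu$ is visual, then $S=0$ by Lemma~\ref{lem:pythagoras}, and equality holds. To evaluate the right-hand side in this case, insert~\eqref{eq:Q_visual}. The function $4\binom n4y^3(1-y)^{n-4}$ is the beta density with parameters $4$ and $n-3$, under which $\log y$ has mean $-\sum_{j=4}^n1/j$. Hence the three terms of $Q_3$ contribute
\[
\frac1\pi\,\E\Vol(\sP_n)=\frac{n(n-3)}{6}-\sum_{j=4}^n\frac1j-\frac{(n-1)(n-2)(n-3)}{6n}=\frac n2-\sum_{j=1}^{n-1}\frac1j .\qedhere
\]
\end{proof}

This derivation of~\eqref{eq:KS} is independent of the one in~\cite{kabluchko_schange}, which proceeds by analytic continuation of beta integrals.

\begin{example}
For visual measures, the expected dual volume equals
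\[
\frac\pi2\ \text{ for }n=4,\qquad\frac{5\pi}{4}\ \text{ for }n=5,\qquad\frac{13\pi}{6}\ \text{ for }n=6,\qquad\frac{77\pi}{24}\ \text{ for }n=7 .
\]
For comparison, let $\mu$ be uniform on a great circle. Then $\sP_4$ is a flat quadrilateral, $\E\log\|X_1-X_2\|=0$, and~\eqref{eq:dual_explicit} gives
\[
\E\DV(\sP_4)=-12\pi\int_0^1(1-x)^2\log(2\sin\pi x)\,\dd x=\frac{6\zeta(3)}{\pi}\approx2.296,
\]
where $\zeta(3)=\sum_{k\ge1}k^{-3}$.
\end{example}

\subsection{Random ideal tetrahedra}

For $n=4$, the two formulas together also solve the extremal problem for the total mean curvature. Opposite edges of an ideal tetrahedron have equal interior dihedral angles. Denote the three angles of $\sP_4$ by $\alpha_1,\alpha_2,\alpha_3$. Sending one vertex to $\infty$ and applying the law of sines shows that, unless $\sP_4$ is flat,
\[
M(\sP_4)=\sum_{i=1}^3\Big(\frac\pi3-\alpha_i\Big)\log\sin\alpha_i .
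\]

\begin{proposition}[Sharp inequalities for random ideal tetrahedra]\label{prop:tetrahedra}
If $\mu$ has finite energy, then
\[
\E\Vol(\sP_4)-\frac\pi6\ \le\ \frac23\Big(\E\DV(\sP_4)-\frac\pi2\Big)
\qquad\text{and}\qquad
\E M(\sP_4)\le-\frac\pi3 .
\]
In each case, equality holds if and only if $\mu$ is visual.
\end{proposition}

\begin{proof}
Put $\Gamma(y):=Q_2(y)-2y(1-y)$, which is non-negative by Theorem~\ref{theo:sos}. By~\eqref{eq:dual_Q2},
\[
\E\DV(\sP_4)-\frac\pi2=\frac{3\pi}{2}\int_0^1\Gamma(y)\,\dd y ,
\]
and this is finite. Direct integration shows that
\[
4\int_0^1G(y,t)^3\,\dd y=t^3(1-t)^3=\int_0^1\Big(10y(1-y)-\frac32\Big)G(y,t)^2\,\dd y .
\]
Theorem~\ref{theo:volume_formula} therefore takes the form
\begin{equation}\label{eq:tetra_exact}
\E\Vol(\sP_4)-\frac\pi6=\pi\int_0^1\Big(10y(1-y)-\frac32\Big)\Gamma(y)\,\dd y-12\pi\,\E S(\rD).
\end{equation}
Since $10y(1-y)-\frac32<1$ for $y\ne\frac12$, the right-hand side is at most $\pi\int_0^1\Gamma(y)\,\dd y$. By Theorem~\ref{theo:sos}, equality holds precisely for visual measures. This proves the first claim. It implies that
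\[
\E M(\sP_4)+\frac\pi3=\Big(\E\Vol(\sP_4)-\frac\pi6\Big)-\Big(\E\DV(\sP_4)-\frac\pi2\Big)\le-\frac13\Big(\E\DV(\sP_4)-\frac\pi2\Big),
\]
and the second claim follows from Theorem~\ref{theo:intro_sylvester}.
\end{proof}

\begin{remark}[Open questions]\label{rem:open}
In view of~\cite{abrosimov_ogarko}, we expect that visual measures also maximize $\E\Vol(\sP_n)$ for every $n\ge4$, so that~\eqref{eq:KS} is an upper bound for all $\mu$. For $n=4$, this would mean that the second term on the right-hand side of~\eqref{eq:tetra_exact} always outweighs the first. We have not been able to prove this. We also do not know whether Theorem~\ref{theo:intro_sylvester} has an analogue in hyperbolic spaces of dimension $d\ge4$. Our proof is specific to $d=3$, since it uses that the Poisson kernel in~\eqref{eq:poisson_kernel} is the first power of $|s(x)-\tau|$.
\end{remark}

\end{document}
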